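\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Fick's law for a Hamiltonian gas with overtaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a one-dimensional gas of identical point particles in thermal equilibrium. The particles interact through a zero-range barrier of finite height, and their kinetic energy is linear at large momenta. The dynamics is deterministic and its parameters are kept fixed. We prove that in the diffusive scaling the density of a colour carried by the particles, as a function of the mass coordinate, converges in probability to the solution of a heat equation with positive diffusion constant. In space, this profile is translated by a Brownian motion. We also determine the equilibrium fluctuations of the colour.
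\end{abstract}

\section{Introduction}

Paint some particles of a fluid in equilibrium, without changing their mechanical properties. Fick's law predicts that the density of colour solves a diffusion equation. Lebowitz and Spohn \cite{LS} showed that this holds for the \emph{expected} density if one tagged particle converges to a Brownian motion. To describe a \emph{typical} configuration one needs in addition that distinct tagged particles become independent.

Diffusion equations have been derived from deterministic dynamics for independent particles in a periodic Lorentz gas \cite{BS}, for a tagged hard sphere at vanishing density \cite{BGS}, and for a discrete model with frozen disorder \cite{Le}. Canestrari, Liverani and Olla \cite{CLO} obtained the heat equation for the expected energy of a harmonic chain in an external chaotic field, whose time scale tends to zero as the chain grows. For an isolated interacting Hamiltonian system at fixed density the problem has, to our knowledge, remained open. In the gas of impenetrable points a tagged particle is Brownian \cite{H65,Sp}, but two tagged particles converge to the same Brownian motion \cite{Sz}. Presutti and Wick \cite{PW} and Ferrari and Olla \cite{FO} found a corresponding rigid motion for hard rods. In these systems a profile is translated at random, and it becomes smooth only after taking the expectation.

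In this article we derive Fick's law, as a law of large numbers, for point particles on the line with a zero-range barrier of finite height. Two particles that meet overtake each other if they have enough energy, and bounce otherwise. The kinetic energy is convex, and linear at large momenta, so that there is a speed limit. This includes massless particles with any barrier. It also includes particles that are Newtonian up to a cutoff, when the barrier is high enough. Density, temperature and barrier are fixed.

Number the positions from left to right, and call the number of the position occupied by a particle its \emph{rank}. This is the microscopic mass coordinate. We prove that, in the diffusive scaling, the colour density as a function of the rank converges in probability to the solution of
\begin{equation}\label{heat}
 \partial_t u=D\,\partial_y^2u,\qquad 0<D<\infty .
\end{equation}
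The colour density in space converges to $c_t(x)=\rho\,u_t(\rho(x-W_t))$, where $\rho$ is the particle density and $W$ is a Brownian motion with the variance $\kappa$ given in \eqref{W}. In It\^o form,
\begin{equation}\label{spde}
 dc_t=\Big(\frac D{\rho^2}+\frac\kappa2\Big)\partial_x^2c_t\,dt-\partial_xc_t\,dW_t .
\end{equation}
The impenetrable gas corresponds to $D=0$. In the mass coordinate the equilibrium fluctuations solve
\begin{equation}\label{ou}
 \partial_t\Xi=D\,\partial_y^2\Xi+\sqrt{2D}\,\partial_y\dot{\mathcal W},
\end{equation}
with $\dot{\mathcal W}$ a space-time white noise. This is the equation expected for a chaotic system, although our flow is piecewise free. The coexistence of a Fick term with a common random drift was predicted for Dirac fluids by Gopalakrishnan, McCulloch and Vasseur \cite{GMV}.

The mechanism is the following. Without their labels the particles move freely, and their trajectories form a Poisson field of lines. The lines that travel to the right at the speed limit are parallel, and a tagged particle meets each of them only once. We use $t-x$ as time and freeze all the other lines. Each of the parallel lines then applies a permutation to the particles, and these permutations arrive at Poisson times. A tagged particle becomes a Markov process in a time dependent doubly stochastic environment.

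Two tagged particles are driven by the same Poisson clock. For hard rods, meeting the same lines is what makes distant quasi-particles move together \cite{FO}. Here each line displaces the ranks by a permutation whose spatial mean is zero, and two distant particles sample it at unrelated places. Their ranks therefore become independent. The common motion survives only in the map from ranks to positions.

For one particle we use the resolvent and corrector method \cite{KV,LOY}; see \cite{Bi} for one-dimensional walks in dynamic environments. For two particles we compare a forward and a backward martingale, an idea that goes back to \cite{LZ}. Section \ref{sec:gas} defines the gas. Section \ref{sec:tag} treats tagged particles, and Section \ref{sec:col} derives \eqref{heat}--\eqref{ou}. Section \ref{sec:rem} explains what our assumptions exclude. An averaging lemma used in Section \ref{sec:tag} is proved in Section \ref{sec:av}.

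\section{The gas in equilibrium}\label{sec:gas}

The kinetic energy $e:\R\to\R$ is even and convex, and $v=e'$ is the velocity. We assume that for some $\Lambda\ge0$
\begin{equation}\label{speed}
 v(p)=1\quad\text{for }p>\Lambda,\qquad |v(p)|<1\quad\text{for }|p|<\Lambda .
\end{equation}
One example is $e(p)=|p|$, with $\Lambda=0$. Another is $e(p)=p^2/(2\Lambda)$ for $|p|\le\Lambda$, continued linearly. Bounded velocities are also assumed in \cite{OVY}, for a different purpose.

When particles with momenta $p,p'$ meet, the energy available at fixed total momentum is
\[
 \cE(p,p')=e(p)+e(p')-2e\Big(\frac{p+p'}2\Big).
\]
If $\cE(p,p')>U$ they \emph{pass} and keep their momenta. Otherwise they \emph{bounce} and exchange them. Between collisions they move freely. This is the scattering rule of the Hamiltonian $e(p)+e(p')+V((x-x')/a)$ as $a\to0$, for a single bump $V\ge0$ of height $U$. As for hard cores, we take the rule as the definition of the dynamics. It is reversible and conserves energy, momentum and phase volume. Throughout we assume
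\begin{equation}\label{high}
 2\Lambda<U<\infty .
\end{equation}

\begin{lemma}\label{lem:rule}
If $p>p'$ and $\cE(p,p')>U$, then $p>U/2$ and $p'<-U/2$. Conversely, $\cE(p,p')>U$ if $p'<-U/2$ and $p+p'\ge2\Lambda$.
\end{lemma}

\begin{proof}
Since $e(p)-|p|$ is constant on $|p|\ge\Lambda$, we have $\cE(P,-a)=2a$ for $a\ge\Lambda$ and $P\ge a+2\Lambda$. This gives the second claim. By convexity, on $\{p\ge p'\}$ the function $\cE$ is nondecreasing in $p$ and nonincreasing in $p'$. So $p'\ge-U/2$ implies $\cE(p,p')\le\cE(P,-U/2)=U$ for large $P$. The condition on $p$ follows by symmetry.
\end{proof}

\subsection{Lines and ranks}

Fix $\rho,\beta>0$ and let $\mu(dp)=Z^{-1}\exp(-\beta e(p))\,dp$ be the thermal law of a momentum. The initial positions and momenta form a Poisson process of intensity $\rho\,dx\,\mu(dp)$. To a point $(x,p)$ we associate the line $t\mapsto x+v(p)t$. Almost surely every bounded set meets finitely many lines and no three lines are concurrent. A particle follows the lines and changes line at each bounce. Hence the dynamics is defined for all times and the Poisson law is stationary.

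Let $R(t,x)$ be the signed number of lines that separate $(t,x)$ from the origin. A line counts $+1$ if the origin is on its left and $-1$ if it is on its right, and we take $R$ right-continuous in $x$. For fixed $t$, the process $R(t,\cdot)-R(t,0)$ is a Poisson process of rate $\rho$. Also $R(t,x)$ is a difference of independent Poisson variables, with
\begin{equation}\label{Rmom}
 \E R(t,x)=\rho x,\qquad \operatorname{Var}R(t,x)\le\rho(|x|+|t|).
\end{equation}
The rank of a particle located at $(t,x)$ is $R(t,x)$. We label the particles by their ranks at time $0$, and write $x_j(t)$ and $n_j(t)$ for the position and the rank of particle $j$. The map $j\mapsto n_j(t)$ is a bijection of $\Z$. A rank changes, by $\pm1$, only when the particle passes another.

We use two standard facts about the Palm measure of a stationary marked Poisson process, which is obtained by adding a point at the origin (see \cite{H71}).
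\begin{itemize}
\item[(P1)] Suppose that the points are moved by a translation covariant rule that preserves the law of the process and matches old and new points bijectively. Then the Palm measure is invariant for the configuration seen from the moving point.
\item[(P2)] The process seen from its last point to the left of the origin has a law equivalent to the Palm measure.
\end{itemize}

\subsection{Ordered positions in the diffusive scaling}

The scaling parameter is an integer $L\to\infty$. The symbols $o_P$ and $O_P$ denote bounds in probability. Let $z_n(t)$ be the position of rank $n$, so that $x_j(t)=z_{n_j(t)}(t)$. The process $R(\cdot,0)$ is the difference of two independent Poisson processes of rate $\frac\rho2\int|v|\,d\mu$. Therefore
\begin{equation}\label{W}
 W^L_t:=-\frac{R(L^2t,0)}{\rho L}\ \Longrightarrow\ W_t,\qquad \E W_t^2=\kappa t,\qquad\kappa=\frac1\rho\int|v|\,d\mu,
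\end{equation}
where $W$ is a Brownian motion. Apply the law of large numbers to $R(L^2t,\cdot)-R(L^2t,0)$. For all $t$ and $K$ it gives
\begin{equation}\label{rigid}
 \max_{|n|\le KL}\Big|\frac{z_n(L^2t)}L-\frac n{\rho L}-W^L_t\Big|\longrightarrow0\quad\text{in probability}.
\end{equation}
This is the classical rigid motion of \cite{H65,Sp,Sz}. It does not depend on $U$.

\section{Tagged particles in the diffusive scaling}\label{sec:tag}

\subsection{The dynamics in light-cone time}

Put $\tau=t-x$, and call \emph{slice} $\tau$ the corresponding line in space-time. Lines with momentum $r>\Lambda$ are called \emph{fast}; each of them is a slice. Their pairs $(\tau,r)$ form a Poisson process $\cN$ of intensity $d\tau\,\nu(dr)$, where $\nu$ is the restriction of $\rho\mu$ to $(\Lambda,\infty)$. Let $N(\tau)$ be its counting function, with $N(0)=0$, and let $\alpha=\nu(\R)$. A fast line is \emph{soft} if $r\le U/2$. By \eqref{high}, soft lines have a rate $\alpha_0>0$. By Lemma \ref{lem:rule}, they bounce with every line.

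The other lines form the \emph{background}, which is independent of $\cN$. A background line $(x,p)$ meets slice $\tau$ at the position $(x+v(p)\tau)/(1-v(p))$. Thus the background is a stationary free gas in the time $\tau$. Its density is $\rho$ and its momenta have the law $\tilde\mu=(1-v)\mu$. We define \emph{background ranks} as we defined ranks, counting only background lines. A particle with background rank $m$ on slice $\tau$ has rank $m-N(\tau)$.

Let $(\Omega,Q)$ be the Palm space of the background on slice $0$. We write $\av\cdot$ and $\|\cdot\|$ for the mean and the $L^2$ norm under $Q$. Let $\theta_{m,\tau}\omega$ be the background on slice $\tau$, seen from the line of background rank $m$. By (P1) this is a $Q$-preserving action of $\Z\times\R$. The map $S=\theta_{1,0}$ shifts an i.i.d.\ sequence of gaps and momenta, so it is mixing. Put $\nabla f=f\circ S-f$. Until Section \ref{sec:phys}, and in Section \ref{sec:av}, the background has law $Q$. By (P2), statements that hold almost surely or in probability carry over to the true law.

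Let $p_m(\omega)$ be the momentum of background rank $m$, and for $r>\Lambda$ define
\[
 A_r=\{m:\cE(r,p_m)\le U\},\qquad d_r=\min\{m\ge0:m\in A_r\},\qquad \gamma_r=Q(0\notin A_r).
\]
By Lemma \ref{lem:rule}, $\gamma_r\le2\mu(p<-U/2)<1$, and $\gamma_r>0$ for large $r$. So $d_r$ has geometric tails, uniformly in $r$.

Two background lines always bounce, again by Lemma \ref{lem:rule}. Hence the background rank of a particle is constant between the points of $\cN$. A fast line $(\tau,r)$ crosses the background lines in the order of their ranks. It exchanges its particle with those whose rank lies in $A_r(\theta_{0,\tau}\omega)$. So a particle whose background rank is in this set jumps to the next element of the set, and the other particles stay. The jump from $0$ has length
\begin{equation}\label{ell}
 \ell_r=1+\nabla d_r ,
\end{equation}
as one checks separately for $0\in A_r$ and $0\notin A_r$. The map $T_r\omega=S^{\ell_r(\omega)}\omega$ is the first return map of $S$ on $\{0\in A_r\}$ and the identity elsewhere. It therefore preserves $Q$. For soft $r$ we have $T_r=S$. In a bounded interval of $\tau$ a particle makes finitely many finite jumps, so every particle meets every slice.

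Let $X^m(\tau)$ be the background rank on slice $\tau$ of the particle with background rank $m$ on slice $0$, taken right-continuous. Put
\[
 Y^m(\tau)=X^m(\tau)-N(\tau),\qquad\omega^m_\tau=\theta_{X^m(\tau),\tau}\,\omega .
\]
Thus $Y^m(\tau)$ is the rank of this particle. The map $m\mapsto X^m(\tau)$ is a bijection, and the law of $(Y^m-m,\omega^m)$ does not depend on $m$. The process $\omega^m_\tau$ is Markov and stationary. Its generator is $\partial+J$, where $\partial$ is the skew-adjoint generator of $\theta_{0,\tau}$ and
\[
 Jf=\int(f\circ T_r-f)\,\nu(dr).
\]

\subsection{Martingale approximation}

For a function $G$ on $\Omega$ and $k\ge0$, write $G[k]=\sum_{i=0}^{k-1}G\circ S^i$.

\begin{lemma}\label{lem:corr}
We have
\begin{equation}\label{var}
 \E\,Y^0(\tau)^2\le C(1+\tau),\qquad\tau\ge0 .
\end{equation}
Moreover, there is $G\in L^2(Q)$ with $\av G=0$ such that:
\begin{itemize}
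\item[(i)] $\xi_r:=\ell_r-1+G[\ell_r]$ belongs to $L^2(\nu\otimes Q)$, and $\av{\xi_r}=0$ for $\nu$-a.e.\ $r$;
\item[(ii)] with $\Psi=-\int\xi_r\,\nu(dr)$, for every $\tau$ we have $G\circ\theta_{0,\tau}-G=\int_0^\tau\nabla\Psi\circ\theta_{0,s}\,ds$ a.s.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{ell}, the drift of $Y^0$ is $b=\int(\ell_r-1)\,\nu(dr)=\nabla\bar d$, where $\bar d=\int d_r\,\nu(dr)\in L^2(Q)$. For $\lambda\in(0,1]$ let $h_\lambda$ solve $(\lambda-\partial-J)h_\lambda=b$. Since $J$ is bounded, $h_\lambda$ is in the domain of $\partial$. Taking the scalar product with $h_\lambda$,
\[
 \lambda\|h_\lambda\|^2+\frac12\int\|h_\lambda\circ T_r-h_\lambda\|^2\,\nu(dr)=\av{bh_\lambda}\le\|\bar d\|\,\|\nabla h_\lambda\| .
\]
The soft lines contribute $\frac{\alpha_0}2\|\nabla h_\lambda\|^2$ to the left side. Hence $\|\nabla h_\lambda\|$ and both terms on the left are bounded uniformly in $\lambda$.

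The process
\[
 Y^0(\tau)+h_\lambda(\omega^0_\tau)-h_\lambda(\omega^0_0)-\lambda\int_0^\tau h_\lambda(\omega^0_s)\,ds
\]
is a martingale of variance $\tau\int\|\ell_r-1+h_\lambda\circ T_r-h_\lambda\|^2\nu(dr)\le C\tau$. The choice $\lambda=1/(1+\tau)$ gives \eqref{var}.

Along a sequence $\lambda\to0$, the functions $\nabla h_\lambda$ converge weakly in $L^2(Q)$ to some $G$, and $h_\lambda\circ T_r-h_\lambda$ converges weakly in $L^2(\nu\otimes Q)$. On the set $\{\ell_r=k\}$ the latter function equals $(\nabla h_\lambda)[k]$, so its limit is $G[\ell_r]$. All these functions have $Q$-mean zero, and $\av{\ell_r}=1$. This proves $\av G=0$ and (i). Finally, $\partial h_\lambda=\lambda h_\lambda-b-Jh_\lambda$ converges weakly to $\Psi$. We obtain (ii) by passing to the limit in
$\nabla h_\lambda\circ\theta_{0,\tau}-\nabla h_\lambda=\int_0^\tau\nabla\partial h_\lambda\circ\theta_{0,s}\,ds$.
\end{proof}

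Define the diffusion constant
\begin{equation}\label{D}
 D=\frac12\int\av{\xi_r^2}\,\nu(dr)<\infty .
\end{equation}
On $\{0\notin A_r\}$ we have $\xi_r=-1$. Since $\av{\xi_r}=0$, the integral of $\xi_r$ over the complement is $\gamma_r$. The Cauchy--Schwarz inequality gives $\av{\xi_r^2}\ge\gamma_r+\gamma_r^2/(1-\gamma_r)$, so
\begin{equation}\label{Dpos}
 D\ge\frac12\int\frac{\gamma_r}{1-\gamma_r}\,\nu(dr)>0 .
\end{equation}

Define the corrector $\chi$ by
\[
 \chi(0,0)=0,\qquad\chi(m+1,0)-\chi(m,0)=G\circ S^m,\qquad\partial_\tau\chi(m,\tau)=\Psi\circ\theta_{m,\tau}.
\]
By (ii), $\chi(m+1,\tau)-\chi(m,\tau)=G\circ\theta_{m,\tau}$ almost surely for each $\tau$. By independence, this also holds at the points of $\cN$. Consequently
\begin{equation}\label{M}
\begin{split}
 M^m(\tau)&:=Y^m(\tau)-m+\chi(X^m(\tau),\tau)-\chi(m,0)\\
 &\phantom{:}=\int_0^\tau\!\!\int\xi_r\big(\theta_{X^m(s-),s}\,\omega\big)\,\big(\cN(ds,dr)-ds\,\nu(dr)\big).
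\end{split}
\end{equation}
Conditionally on $\omega$, these are square integrable martingales in a common filtration.

\begin{lemma}\label{lem:sub}
For every $t\ge0$, $\ \chi(X^0(L^2t),L^2t)=o_P(L)$.
\end{lemma}

\begin{proof}
Let $\delta_L=\sup_k|\chi(k,0)|/(L+|k|)$. By the ergodic theorem, $\delta_L\to0$ almost surely. This controls the variation of $\chi$ in space. To control it in time, we write its equation in divergence form. Distinguishing $0\in A_r$ from $0\notin A_r$, we find $G[\ell_r]=G+\nabla(G[d_r])$. Together with \eqref{ell}, this gives
\[
 \Psi+\alpha G=-\nabla\Phi,\qquad\Phi=\int\big(d_r+G[d_r]\big)\,\nu(dr).
\]
Here $\Phi\in L^1(Q)$, because $G\in L^2(Q)$ and $d_r$ has geometric tails.

Let $g_0$ be the law of the sum of two independent uniform variables on $\{0,\dots,L-1\}$. Let $g_\tau$ be its convolution with the Poisson law of mean $\alpha\tau$, and set $\bar\chi(\tau)=\sum_mg_\tau(m)\chi(m,\tau)$. Since $\partial_\tau g_\tau(m)=\alpha(g_\tau(m-1)-g_\tau(m))$, for almost every $\tau$
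\[
 \bar\chi'(\tau)=\sum_mg_\tau(m)\,(\alpha G+\Psi)\circ\theta_{m,\tau}=\sum_m\big(g_\tau(m)-g_\tau(m-1)\big)\,\Phi\circ\theta_{m,\tau}.
\]
The increments of $g_0$ equal $L^{-2}$ on one block of $L$ sites, $-L^{-2}$ on the next block, and $0$ elsewhere. Also $g_\tau$ is a mixture of translates of $g_0$. By stationarity and the ergodic theorem,
\[
 \av{|\bar\chi'(\tau)|}\le\frac2L\,\Big\langle\Big|\frac1L\Phi[L]-\av\Phi\Big|\Big\rangle=o(1/L),
\]
uniformly in $\tau$. As $|\bar\chi(0)|\le3L\delta_L$, we get $\bar\chi(L^2t)=o_P(L)$.

Now take $\tau=L^2t$ and $m_*=\lfloor\alpha\tau\rfloor$. Then
\[
 |\chi(X^0(\tau),\tau)-\bar\chi(\tau)|\le(\delta_L\circ\theta_{m_*,\tau})\Big(2L+|X^0(\tau)-m_*|+\sum_mg_\tau(m)|m-m_*|\Big).
\]
The first factor has the law of $\delta_L$. The second is $O_P(L)$ by \eqref{var}.
\end{proof}

\subsection{Independence of two tagged particles}

From now on $B$ and $B'$ are independent Brownian motions with $\E B_t^2=2Dt$. Fix times $t_1,\dots,t_k\ge0$. Consider the conditional law, given $\omega$, of
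\[
 \Big(\frac{Y^m(L^2t_i)-m}L,\ \frac{Y^{m'}(L^2t_i)-m'}L\Big)_{i\le k}.
\]
Let $\Delta_L(m,m')$ be its bounded Lipschitz distance from the law of $(B_{t_i},B'_{t_i})_{i\le k}$.

\begin{proposition}\label{prop:pair}
For every $K$, $\ L^{-2}\sum_{|m|,|m'|\le KL}\Delta_L(m,m')\to0$ in probability.
\end{proposition}

\begin{proof}
Choose $m,m'$ uniformly in $[-KL,KL]\cap\Z$, independently of each other and of the gas. By Lemma \ref{lem:sub} and translation invariance, we may replace $Y^m-m$ and $Y^{m'}-m'$ by $M^m$ and $M^{m'}$. The predictable bracket of these martingales is
\[
 \langle\!\langle M^m,M^{m'}\rangle\!\rangle_\tau=\int_0^\tau\!\!\int\xi_r(\omega^m_s)\,\xi_r(\omega^{m'}_s)\,\nu(dr)\,ds .
\]
By Lemma \ref{lem:corr}(i), $\xi$ is a limit in $L^2(\nu\otimes Q)$ of finite sums $\sum_ia_i(r)f_i(\omega)$, with $f_i$ bounded and $\av{f_i}=0$. Each of $\omega^m_s$ and $\omega^{m'}_s$ has law $Q$. So the Cauchy--Schwarz inequality bounds the resulting error in $L^{-2}\langle\!\langle M^m,M^{m'}\rangle\!\rangle_{L^2t}$, in $L^1$ and uniformly in $L$. Lemma \ref{lem:av}, applied to the pairs $(f_i,f_{i'})$, then gives
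\[
 L^{-2}\langle\!\langle M^m,M^{m'}\rangle\!\rangle_{L^2t}\to0\quad\text{in }L^1 .
\]
Apply the same lemma with $g=1$ and with $f$ a truncation of $\int\xi_r^2\,\nu(dr)$. This gives $L^{-2}\langle\!\langle M^m,M^m\rangle\!\rangle_{L^2t}\to2Dt$, and likewise for $m'$. The Lindeberg condition holds because, for each $\delta>0$,
\[
 L^{-2}\,\E\int_0^{L^2t}\!\!\int\big(\xi_r^2\,1_{|\xi_r|>\delta L}\big)(\omega^m_s)\,\nu(dr)\,ds=t\int\av{\xi_r^2\,1_{|\xi_r|>\delta L}}\,\nu(dr)\to0 .
\]

Square integrable martingales converge in law to a Brownian motion if they satisfy the Lindeberg condition and their brackets converge in probability to its brackets \cite[Theorem VIII.3.22]{JS}. The limits above hold conditionally on $(\omega,m,m')$, outside events of vanishing probability. So the theorem applies to the conditional laws, and $\Delta_L(m,m')\to0$ in probability. Since $\Delta_L$ is bounded, the claim follows.
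\end{proof}

Let $f$ be bounded and Lipschitz on $\R^k$, and put $\bar f(y)=\E f(y+B_{t_1},\dots,y+B_{t_k})$. For any numbers $|\eta_m|\le1$, the proposition implies
\begin{equation}\label{llnslice}
 \frac1L\sum_{|m|\le KL}\eta_m\Big[f\Big(\big(L^{-1}Y^m(L^2t_i)\big)_{i\le k}\Big)-\bar f(m/L)\Big]\to0\quad\text{in probability}.
\end{equation}
Indeed, given $\omega$, the product of the square brackets with indices $m$ and $m'$ has expectation at most $C\Delta_L(m,m')$ in absolute value.

\subsection{Return to physical time}\label{sec:phys}

\begin{theorem}\label{thm:tag}
Let $f$ and $\bar f$ be as above, and let $|\eta_j|\le1$ be numbers that may depend on $L$. For every $K$,
\[
 \frac1L\sum_{|j|\le KL}\eta_j\Big[f\Big(\big(L^{-1}n_j(L^2t_i)\big)_{i\le k}\Big)-\bar f(j/L)\Big]\to0\quad\text{in probability}.
\]
\end{theorem}

\begin{proof}
We first show that particles do not move ballistically. Under $Q$, the process $X^m$ is nondecreasing and has stationary integrable increments. Hence $X^m(\tau)/\tau$ converges almost surely, and by \eqref{var} the limit is $\alpha$. So $Y^m(\tau)/\tau\to0$ almost surely, also under the true law.

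For rational $\delta\in(-1,1)$, the strong law for Poisson processes gives $R(\tau+\delta\tau,\delta\tau)/\tau\to\rho\delta$. Since $R$ is nondecreasing along slices, each particle meets slice $\tau$ at a position $o(\tau)$. While a particle rides a fast line, its rank and its position are monotone. Thus $n_j(t)/t\to0$ and $x_j(t)/t\to0$ almost surely as $t\to\infty$. By (P1), under the Palm measure of the whole gas the law of the increments after time $t$ does not depend on $j$ or $t$. With (P2) we conclude that, for every $A$ and uniformly in $j$ and $t$,
\begin{equation}\label{slow}
 \sup_{|s|\le AL}\big(|n_j(t+s)-n_j(t)|+|x_j(t+s)-x_j(t)|\big)=o_P(L).
\end{equation}

Next we move the initial condition to a slice. Put $\tau_0=AL$ with $A>2K/\rho$. Let $\mathcal G$ be generated by the background and by the points of $\cN$ up to $\tau_0$. We may work on the event that $|x_j(0)|\le\tau_0/2$ for all $|j|\le KL$. This event belongs to $\mathcal G$ and its probability tends to one. Let $\tilde n_j(\tau)$ be the rank of particle $j$ on slice $\tau$, and let $m_j$ be its background rank on slice $\tau_0$. For $|j|\le KL$ the $m_j$ are distinct and $\mathcal G$-measurable.

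Let $I$ be an independent uniform label in $[-KL,KL]$. By \eqref{slow}, with probability tending to one particle $I$ meets slice $\tau_0$ during the time interval $[0,2\tau_0]$, and
\begin{equation}\label{start}
 \tilde n_I(\tau_0)=I+o_P(L).
\end{equation}
In particular $|m_I|=|\tilde n_I(\tau_0)+N(\tau_0)|\le K'L$ with probability tending to one, where $K'=K+\alpha A+1$.

Given $\mathcal G$, the processes $\tilde n_j(\tau_0+\cdot)-\tilde n_j(\tau_0)$ have the joint law of the $Y^{m_j}-m_j$ in the environment $\theta_{0,\tau_0}\omega$. Apply Proposition \ref{prop:pair} in this environment, with $K'$ in place of $K$. Since the $m_j$ are distinct, we get $L^{-2}\sum_{|j|,|j'|\le KL}\Delta_L(m_j,m_{j'})\to0$ in probability. The argument for \eqref{llnslice} now proves the theorem with $n_j(L^2t_i)$ replaced by
\[
 j+\tilde n_j(\tau_0+L^2t_i)-\tilde n_j(\tau_0).
\]

It remains to compare the two clocks at the final times. Let $\tau=\tau_0+L^2t_i$. We have just seen that $\tilde n_I(\tau)=O_P(L)$. By \eqref{Rmom} and the monotonicity of $R$ along slices, particle $I$ meets slice $\tau$ at a position $O_P(L)$. It therefore meets it at a time $L^2t_i+O_P(L)$. By \eqref{slow}, $n_I(L^2t_i)=\tilde n_I(\tau)+o_P(L)$. Since $f$ is bounded and Lipschitz, this and \eqref{start} show that the replacement changes the normalized sum by $o(1)$ in $L^1$.
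\end{proof}

\section{Diffusive evolution of the colour}\label{sec:col}

Give particle $j$ a colour $\eta_j$, which it keeps forever. Let $P_t=\exp(tD\partial_y^2)$. The following is the main theorem of the article.

\begin{theorem}\label{thm:main}
Assume \eqref{speed} and \eqref{high}, and let $\rho,\beta>0$ be arbitrary. Let $\eta_j\in[0,1]$ be deterministic colours, depending on $L$, such that $L^{-1}\sum_j\eta_j\delta_{j/L}$ converges vaguely to $u_0(y)\,dy$. Put $u_t=P_tu_0$, with the constant $D\in(0,\infty)$ of \eqref{D}. Then, for every $t\ge0$ and $\varphi\in C_c(\R)$, in probability,
\begin{align}
 &\frac1L\sum_j\eta_j\,\varphi\Big(\frac{n_j(L^2t)}L\Big)\longrightarrow\int\varphi(y)\,u_t(y)\,dy,\label{lag}\\
 &\frac1L\sum_j\eta_j\,\varphi\Big(\frac{x_j(L^2t)}L\Big)-\int\varphi\Big(\frac y\rho+W^L_t\Big)\,u_t(y)\,dy\longrightarrow0.\label{eul}
\end{align}
\end{theorem}

By \eqref{W} and \eqref{eul}, the spatial density converges to $c_t(x)=\rho\,u_t(\rho(x-W_t))$ in the sense of finite dimensional distributions. It\^o's formula gives \eqref{spde}. Likewise, take finitely many particles with independent uniform labels in $[-L,L]$. By Theorem \ref{thm:tag} and \eqref{rigid}, their rescaled displacements converge in the same sense to $W+B^i/\rho$, where $W,B^1,B^2,\dots$ are independent. So the expected density diffuses with the constant $D/\rho^2+\kappa/2$, whereas a typical profile is smoothed with the smaller constant $D/\rho^2$.

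\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\varphi$ is Lipschitz. By Theorem \ref{thm:tag}, the labels $|j|\le KL$ contribute $\int_{-K}^Ku_0\,P_t\varphi\,dy$ to the limit in \eqref{lag}. For the other labels we use that $j\mapsto n_j(L^2t)$ is a bijection:
\begin{equation}\label{tail}
\begin{split}
 \frac1L\sum_{|j|>KL}|\varphi|\Big(\frac{n_j(L^2t)}L\Big)&=\frac1L\sum_{n}|\varphi|\Big(\frac nL\Big)-\frac1L\sum_{|j|\le KL}|\varphi|\Big(\frac{n_j(L^2t)}L\Big)\\
 &\longrightarrow\int_{|y|>K}P_t|\varphi|\,dy .
\end{split}
\end{equation}
Letting $K\to\infty$ proves \eqref{lag}.

By equicontinuity, \eqref{lag} holds uniformly for the test functions $\varphi(\cdot/\rho+w)$ with $w$ in a bounded set. Since $W^L_t$ is tight, we may take $w=W^L_t$. Finally, \eqref{rigid} and the monotonicity of $n\mapsto z_n$ allow us to replace $n_j(L^2t)/(\rho L)+W^L_t$ by $x_j(L^2t)/L$. This gives \eqref{eul}.
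\end{proof}

We turn to equilibrium fluctuations. Let the $\eta_j$ be independent uniform signs, independent of the gas. For $\varphi\in C_c^\infty(\R)$ put
\[
 \Xi^L_t(\varphi)=L^{-1/2}\sum_j\eta_j\,\varphi\Big(\frac{n_j(L^2t)}L\Big),\qquad
 \hat\Xi^L_t(\varphi)=L^{-1/2}\sum_j\eta_j\,\varphi\Big(\frac{x_j(L^2t)}L\Big).
\]
Let $\mathcal J(t)$ be the net colour that has crossed $x=0$ from left to right during $[0,t]$. Let $\Xi$ be the stationary solution of \eqref{ou}, that is, the centered Gaussian field with covariance $\E\,\Xi_s(\varphi)\Xi_t(\psi)=\int\varphi\,P_{|t-s|}\psi\,dy$.

\begin{theorem}\label{thm:fluct}
Take $\Xi$, $W$, $B$ and a standard Gaussian variable $\zeta$ independent. In the sense of finite dimensional distributions,
\[
 \big(\Xi^L_t(\varphi),\ \hat\Xi^L_t(\varphi),\ W^L_t\big)\Longrightarrow\big(\Xi_t(\varphi),\ \Xi_t(\varphi(\cdot/\rho+W_t)),\ W_t\big).
\]
For each $t>0$,
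\begin{equation}\label{fcs}
 L^{-1/2}\mathcal J(L^2t)\Longrightarrow\zeta\,\sqrt{\E\big[\,|\rho W_t+B_t|\ \big|\ W\big]} .
\end{equation}
\end{theorem}

\begin{proof}
Condition on the gas. A linear combination of the fields, or the left side of \eqref{fcs}, is then a finite sum $\sum_ja_j\eta_j$ with $|a_j|\le CL^{-1/2}$. Its conditional characteristic function is $\prod_j\cos a_j$. This equals $\exp(-\frac12\sum_ja_j^2)+o_P(1)$ when $\sum_ja_j^2$ is tight. So it is enough to find the conditional covariances. By Theorem \ref{thm:tag} and \eqref{tail},
\[
 \frac1L\sum_j\varphi\Big(\frac{n_j(L^2s)}L\Big)\,\psi\Big(\frac{n_j(L^2t)}L\Big)\to\int\varphi\,P_{|t-s|}\psi\,dy\quad\text{in probability}.
\]
The covariances that involve $\hat\Xi^L$ follow from this as \eqref{eul} followed from \eqref{lag}. This proves the first claim.

The conditional variance of $\mathcal J(L^2t)$ is the number $V$ of particles that are on different sides of $x=0$ at times $0$ and $L^2t$. Speeds are at most one. So a particle is to the left of $x=0$ at time $s$ exactly when it meets slice $s$ to the left of $x=0$. Hence $V$ counts the integers $m$ for which exactly one of the conditions
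\[
 m\le0,\qquad Y^m(L^2t)\le R(L^2t,0)=-\rho LW^L_t
\]
holds. Suppose $\rho|W^L_t|\le K/2$. An index with $|m|>KL$ can then be counted only if $|Y^m(L^2t)-m|\ge|m|-KL/2$. By \eqref{var}, the expected number of such indices under $Q$ is at most $CL/K$.

For $|m|\le KL$ we use \eqref{llnslice}, with the weights $1_{m\le0}$ and $1_{m>0}$, and we bound the indicators of half-lines above and below by Lipschitz functions. By monotonicity, the convergence is uniform for thresholds in bounded sets. For a threshold $aL$, the limit as $L\to\infty$ and then $K\to\infty$ is
\[
 \int_{-\infty}^0\mathbb P(y+B_t>a)\,dy+\int_0^\infty\mathbb P(y+B_t\le a)\,dy=\E|B_t-a| .
\]
Thus $V/L$ differs by $o_P(1)$ from the value of this function at $a=-\rho W^L_t$, and \eqref{fcs} follows.
\end{proof}

Putting $D=0$ in \eqref{fcs} gives the non-Gaussian law of single-file systems \cite{KSPIP}. Formula \eqref{fcs} describes the smoothing of that law by a Fick term, which was observed numerically in \cite{GMV}.

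\begin{example}
Let $e(p)=|p|$, with any $U>0$. Opposite movers pass exactly when both have energy larger than $U/2$. Call such lines hard; a line is hard with probability $a=\exp(-\beta U/2)$. The background consists of the left movers, $\theta_{0,\tau}$ is the identity, and $\alpha=\rho/2$.

The proof of Proposition \ref{prop:pair} applies to any $G$ with the properties in Lemma \ref{lem:corr}, so any such $G$ gives the same $D$. Define $\xi^*=-1$ if the line of rank $0$ is hard. Otherwise let $\xi^*$ be the number of consecutive hard lines that follow it. Then $\av{\xi^*}=0$ and $\av{(\xi^*)^2}=2a/(1-a)$. Take $G=-a\,\xi^*/(1-a)$. We find $\xi_r=G$ for soft $r$ and $\xi_r=\xi^*$ for hard $r$, so that $\Psi=0$ and (i), (ii) hold. Formula \eqref{D} gives
\[
 D=\frac{\rho}{2\,\big(\exp(\beta U/2)-1\big)^2},\qquad\kappa=\frac1\rho .
\]
\end{example}

\section{A remark about the assumptions}\label{sec:rem}

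Assumption \eqref{speed} gives a positive density of parallel lines that no particle can overtake, and this is the source of the Markov property. Assumption \eqref{high} makes some of these lines impenetrable, which gives ellipticity, and it forbids passing within the background. No gap in the velocities is needed: arbitrarily slow lines, which a tagged particle meets many times, are allowed.

Our proof does not cover $e(p)=p^2/2$ without cutoff, nor barriers $U\le2\Lambda$. We expect the same limits in those cases. The theorems concern a passive colour. Energy and momentum travel ballistically along the lines, so nothing is implied about Fourier's law for the kinetic energy.

\section{An averaging lemma for two particles}\label{sec:av}

The following lemma, used in Proposition \ref{prop:pair}, relies only on \eqref{var} and on the description of the dynamics in light-cone time.

\begin{lemma}\label{lem:av}
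Let $m,m'$ be uniform in $[-KL,KL]\cap\Z$, independent of each other and of $(\omega,\cN)$. For bounded measurable $f,g$ on $\Omega$ and $t>0$,
\[
 \frac1{L^2}\int_0^{L^2t}f(\omega^m_s)\,g(\omega^{m'}_s)\,ds\longrightarrow t\av f\av g\quad\text{in }L^1 .
\]
\end{lemma}

\begin{proof}
Put $T=L^2t$. For $K'>K+1$ let $H_s=\{k\in\Z:|k-\lfloor\alpha s\rfloor|\le K'L\}$. By \eqref{var} and Chebyshev's inequality, $\mathbb P(X^m(s)\notin H_s)\le C(K'-K)^{-2}$ for $s\le T$. Recall that $k\mapsto X^k(s)$ is a bijection. So for any functions $Z_{k,k'}$ of $(\omega,\cN)$ with values in $[0,1]$,
\begin{equation}\label{dom}
 \E\,Z_{X^m(s),X^{m'}(s)}\le\frac C{(K'-K)^2}+\frac C{(KL)^2}\sum_{k,k'\in H_s}\E\,Z_{k,k'} .
\end{equation}

For a bounded function $F(k,k',s)$, which may depend on $\omega$, define
\[
 \mathcal I(F)=\frac1{L^2}\int_0^TF(X^m(s),X^{m'}(s),s)\,ds,\qquad F^+(k,k',s)=F(k+1,k'+1,s).
\]
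We claim that $\mathcal I(F^+)-\mathcal I(F)\to0$ in $L^1$. Let $\Sigma$ be the sum of $F(X^m(s),X^{m'}(s),s)$ over the times $s\in(0,T]$ of soft lines. We compensate this sum in both directions of time.

At a soft time both particles advance by one. So $\Sigma$ is also the sum of $F^+(X^m(s-),X^{m'}(s-),s)$ over the same times. Therefore $\Sigma-\alpha_0L^2\mathcal I(F^+)$ is a compensated Poisson integral, and its second moment is at most $\alpha_0T\|F\|_\infty^2$.

For the other direction, let $\check X^k$ be the right-continuous trajectory with $\check X^k(T)=k$. Its value at time $s$ depends only on $\omega$ and on the points of $\cN$ in $(s,T]$. Hence
\[
 \check M^{k,k'}=\sum_{s\text{ soft}}F(\check X^k(s),\check X^{k'}(s),s)-\alpha_0\int_0^TF(\check X^k(s),\check X^{k'}(s),s)\,ds
\]
is a compensated Poisson integral in reversed time, with the same bound on its second moment. Moreover $\Sigma-\alpha_0L^2\mathcal I(F)=\check M^{X^m(T),X^{m'}(T)}$. Apply \eqref{dom} at time $T$ with $Z_{k,k'}=\min(1,L^{-2}|\check M^{k,k'}|)$, and let $L\to\infty$ and then $K'\to\infty$. This shows that $\Sigma-\alpha_0L^2\mathcal I(F)=o_P(L^2)$. Since $\alpha_0>0$ and $F$ is bounded, the claim follows.

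Now take $F(k,k',s)=f(\theta_{k,s}\omega)\,g(\theta_{k',s}\omega)-\av f\av g$, and let
\[
 F_n(k,k',s)=\frac1n\sum_{i=0}^{n-1}F(k+i,k'+i,s).
\]
Iterating the claim, $\mathcal I(F)-\mathcal I(F_n)\to0$ in $L^1$ for each fixed $n$. By stationarity, the average of $\E F_n(k,k',s)^2$ over $k,k'\in H_s$ does not depend on $s$. Since $S$ is mixing, it converges as $L\to\infty$ to
\[
 \epsilon_n=\iint\Big(\frac1n\sum_{i=0}^{n-1}f(S^i\omega)\,g(S^i\omega')-\av f\av g\Big)^2Q(d\omega)\,Q(d\omega').
\]
As $S\times S$ is ergodic, $\epsilon_n\to0$. Apply \eqref{dom} to a constant multiple of $|F_n|$ and integrate in $s$. By the Cauchy--Schwarz inequality,
\[
 \limsup_{L\to\infty}\E|\mathcal I(F)|\le C\Big(\frac1{(K'-K)^2}+\frac{K'^2}{K^2}\sqrt{\epsilon_n}\Big).
\]
Let $n\to\infty$ and then $K'\to\infty$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bi} M. Biskup. An invariance principle for one-dimensional random walks among dynamical random conductances. \emph{Electron. J. Probab.} 24 (2019).

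\bibitem{BGS} T. Bodineau, I. Gallagher and L. Saint-Raymond. The Brownian motion as the limit of a deterministic system of hard-spheres. \emph{Invent. Math.} 203 (2016), 493--553.

\bibitem{BS} L. A. Bunimovich and Ya. G. Sinai. Statistical properties of Lorentz gas with periodic configuration of scatterers. \emph{Comm. Math. Phys.} 78 (1981), 479--497.

\bibitem{CLO} G. Canestrari, C. Liverani and S. Olla. Heat equation from a deterministic dynamics. arXiv:2310.13338.

\bibitem{FO} P. A. Ferrari and S. Olla. Macroscopic diffusive fluctuations for generalized hard rods dynamics. arXiv:2305.13037.

\bibitem{GMV} S. Gopalakrishnan, E. McCulloch and R. Vasseur. Non-Gaussian diffusive fluctuations in Dirac fluids. arXiv:2401.05494.

\bibitem{H65} T. E. Harris. Diffusion with ``collisions'' between particles. \emph{J. Appl. Probab.} 2 (1965), 323--338.

\bibitem{H71} T. E. Harris. Random measures and motions of point processes. \emph{Z. Wahrsch. Verw. Gebiete} 18 (1971), 85--115.

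\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{KSPIP} \v Z. Krajnik, J. Schmidt, V. Pasquier, E. Ilievski and T. Prosen. Exact anomalous current fluctuations in a deterministic interacting model. \emph{Phys. Rev. Lett.} 128 (2022), 160601.

\bibitem{LOY} C. Landim, S. Olla and H.-T. Yau. Convection-diffusion equation with space-time ergodic random flow. \emph{Probab. Theory Related Fields} 112 (1998), 203--220.

\bibitem{LS} J. L. Lebowitz and H. Spohn. Microscopic basis for Fick's law for self-diffusion. \emph{J. Stat. Phys.} 28 (1982), 539--556.

\bibitem{Le} R. Lefevere. Macroscopic diffusion from a Hamilton-like dynamics. arXiv:1211.0608.

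\bibitem{LZ} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{OVY} S. Olla, S. R. S. Varadhan and H.-T. Yau. Hydrodynamical limit for a Hamiltonian system with weak noise. \emph{Comm. Math. Phys.} 155 (1993), 523--560.

\bibitem{PW} E. Presutti and W. D. Wick. Macroscopic stochastic fluctuations in a one-dimensional mechanical system. \emph{J. Stat. Phys.} 52 (1988), 497--502.

\bibitem{Sp} F. Spitzer. Uniform motion with elastic collision of an infinite particle system. \emph{J. Math. Mech.} 18 (1969), 973--989.

\bibitem{Sz} D. Sz\'asz. Joint diffusion on the line. \emph{J. Stat. Phys.} 23 (1980), 231--240.

\end{thebibliography}

\end{document}
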